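\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Symmetry breaking for Yamabe constants of products]{Symmetry breaking for the Yamabe constant\\ of products with Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akutagawa, Florit and Petean asked whether, for a Yamabe metric on a closed manifold $M^m$, the Yamabe constant of $M\times\RR^n$ can be computed with functions of the Euclidean variable alone. We show that the answer is negative for all $m\geq3$ and $n\geq1$, on every $M$ which carries a metric of positive scalar curvature, and we find the optimal lower bound for the ratio of the two constants. The same examples prove that the product inequality of Ammann, Dahl and Humbert is sharp.
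\end{abstract}

\maketitle

\begin{center}
\noindent{\it Key words: Yamabe constant, Riemannian products, symmetry breaking, sharp Sobolev inequalities.}

\medskip

\centerline{\textbf{AMS subject classification:} 53C18, 53C21, 35B33, 58J05.}
\end{center}

\section{Introduction}

A best Sobolev constant can rarely be computed unless its extremal functions are known to be symmetric. This is a recurring obstacle in the theory of the Yamabe invariant, where the Yamabe constants of Riemannian products with a flat factor enter both the product and the surgery formulas, see \cite{AFP,ADH1,ADH2}.

For a Riemannian manifold $(W,g)$ of dimension $d\geq3$ and scalar curvature $s_g$, the \emph{Yamabe constant} is
\begin{equation}\label{Y}
Y(W,g):=\inf_{u\in C_c^\infty(W)\setminus\{0\}}\frac{\int_W\left(a_d|\nabla u|^2+s_gu^2\right)dV_g}{\|u\|_{p_d}^2}\,,
\end{equation}
where
$$
a_d:=\frac{4(d-1)}{d-2}\qquad\text{and}\qquad p_d:=\frac{2d}{d-2}\,.
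$$
It depends only on the conformal class of $g$. When $W$ is closed, $g$ is a \emph{Yamabe metric} if constant functions attain the infimum. By the work of Yamabe, Trudinger, Aubin and Schoen, every conformal class contains one (see \cite{LP}). The supremum of $Y(W,g)$ over all metrics is the \emph{Yamabe invariant} $\sigma(W)$. It is at most $Y(\Sp^d)$, the constant of the round sphere, and it is positive exactly when $W$ carries a metric of positive scalar curvature.

Let now $(M,g)$ be a closed connected manifold of dimension $m$ with positive scalar curvature, let $n\geq1$ and set
$$
N:=m+n\,.
$$
We write $Y(M\times\RR^n,g)$ for the Yamabe constant of the product of $g$ with the Euclidean metric. We write $Y_{\RR^n}(M\times\RR^n,g)$ for the same infimum taken over functions of the Euclidean variable only. In \cite[Theorem 1.1]{AFP} it is proved that, for every closed $(W^n,h)$,
\begin{equation}\label{limits}
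\begin{aligned}
\lim_{r\to\infty}Y(M\times W,g+rh)&=Y(M\times\RR^n,g)\,,\\
\lim_{r\to\infty}Y_W(M\times W,g+rh)&=Y_{\RR^n}(M\times\RR^n,g)\,,
\end{aligned}
\end{equation}
where $Y_W$ is the infimum over functions on $W$. If $s_g$ is constant, the second limit is an explicit multiple of a sharp Gagliardo-Nirenberg constant of $\RR^n$, see \cite[Theorem 1.4]{AFP}. Akutagawa, Florit and Petean observed that the two limits differ when the normalized scalar curvature of $g$ is too large. They then asked whether
\begin{equation}\label{question}
Y(M\times\RR^n,g)=Y_{\RR^n}(M\times\RR^n,g)\qquad\text{whenever $g$ is a Yamabe metric.}
\end{equation}
A positive answer would bound $\sigma(M\times W)$ from below by $\sigma(M)^{m/N}$ times the constant suggested by the round sphere.

Several results point towards \eqref{question}. For $n=1$ and $g$ Einstein it was proved in \cite{Pet} by symmetrization. Cylinders are also the natural setting of the Caffarelli-Kohn-Nirenberg inequalities. There the optimal symmetry result was obtained in \cite{DEL} through a Bochner formula, which was later recast in \cite{CMR} as a divergence identity in the style of Obata \cite{obata}. These arguments use a lower bound on the Ricci curvature. For $n\geq2$, a minimizer on $M\times\RR^n$ exists by \cite{Ruiz}, and non-sharp lower bounds were found in \cite{PR1,PR2,RV} by comparing isoperimetric profiles. For general Yamabe metrics the main evidence comes from \cite{PR3}. There the linear stability of the symmetric minimizer is reduced to an inequality involving only $m$ and $n$, which is checked numerically for $m,n\geq2$ and $m+n\leq9$. To our knowledge, neither a proof of \eqref{question} nor a counterexample has appeared.

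In this paper we show that \eqref{question} is false, and we determine by how much it can fail. Note that
$$
\frac{a_N}{a_m}=\frac{(m-2)(N-1)}{(m-1)(N-2)}\leq\frac{a_{m+1}}{a_m}<1\,.
$$

\begin{theorem}\label{teo1}
Let $M$ be a closed connected manifold of dimension $m\geq3$ with $\sigma(M)>0$.
\begin{itemize}
\item[(i)] Every Yamabe metric $g$ of positive scalar curvature on $M$ satisfies
$$
Y(M\times\RR^n,g)\geq\left(\frac{a_N}{a_m}\right)^{\frac mN}Y_{\RR^n}(M\times\RR^n,g)\qquad\text{for all }n\geq1\,.
$$
\item[(ii)] For every $\delta>0$ there is a Yamabe metric $g$ of positive scalar curvature on $M$ such that
\begin{equation}\label{fail}
Y(M\times\RR^n,g)\leq\left((1+\delta)\frac{a_N}{a_m}\right)^{\frac mN}Y_{\RR^n}(M\times\RR^n,g)\qquad\text{for all }n\geq1\,.
\end{equation}
\end{itemize}
\end{theorem}

For small $\delta$, a single metric thus violates \eqref{question} for all $n$ at once, and $M$ may be a sphere. Part (i) is a variant of the mixed norm argument of \cite{ADH2}, which is also related to \cite{DEL12}. The main point is part (ii).

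The metrics in part (ii) have small Yamabe constant. Our second result shows that this is not the cause of the failure: once handles are allowed, the same ratio occurs at every level.

\begin{theorem}\label{teo2}
Let $M$ be as in Theorem \ref{teo1}, let $0<\mu<\sigma(M)$ and $\delta>0$. Then there are an integer $L\geq1$ and a Yamabe metric $g$ of positive scalar curvature on
$$
M':=M\,\#\,L(\Sp^1\times\Sp^{m-1})
$$
such that $|Y(M',g)-\mu|<\delta$ and \eqref{fail} holds with $M'$ in place of $M$. If $M=\Sp^1\times\Sp^{m-1}$, then $g$ can be chosen locally conformally flat.
\end{theorem}

Since $\sigma(\Sp^1\times\Sp^{m-1})=Y(\Sp^m)$ by \cite{Kob,Sch}, there are locally conformally flat counterexamples whose Yamabe constant is arbitrarily close to that of the round sphere. We make no claim about \eqref{question} for Einstein metrics, and in particular for $m=2$.

We record two consequences. The first concerns closed products.

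\begin{corollary}\label{cor1}
Let $M$ be as in Theorem \ref{teo1}. There is a Yamabe metric $g$ on $M$ with the following property. For every closed $(W,h)$ of positive dimension and every sufficiently large $r$, no Yamabe minimizer of $(M\times W,g+rh)$ is a function on $W$ alone.
\end{corollary}

The second identifies the optimal symmetry range within the class of Yamabe metrics. For $\theta>0$ let
$$
S_\theta(g):=\inf_{u\in C_c^\infty(M\times\RR^n)\setminus\{0\}}\frac{\int_{M\times\RR^n}\left(|\nabla u|^2+\theta s_gu^2\right)}{\|u\|_{p_N}^2}\,,
$$
and let $S^*_\theta(g)$ be the infimum over functions of the Euclidean variable. Up to the factor $a_N$, the Yamabe constants correspond to $\theta=1/a_N$.

\begin{corollary}\label{cor2}
Let $M$ be as in Theorem \ref{teo1}, $n\geq1$ and $\theta>0$. Then
$$
\inf_g\frac{S_\theta(g)}{S^*_\theta(g)}=\min\left\{1,(a_m\theta)^{-\frac mN}\right\},
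$$
where $g$ runs over the Yamabe metrics of positive scalar curvature on $M$. In particular, $S_\theta(g)=S_\theta^*(g)$ for all such metrics if and only if $\theta\leq1/a_m$.
\end{corollary}

Finally, let $(M^m,g)$ and $(W^n,h)$ have positive scalar curvature, with $m,n\geq3$. In \cite[Theorem 2.3]{ADH2} it is shown that
\begin{equation}\label{ADH}
Y(M\times W,g+h)\geq\frac{Na_N}{(ma_m)^{m/N}(na_n)^{n/N}}\,Y(M,g)^{\frac mN}\,Y(W,h)^{\frac nN}\,.
\end{equation}
This constant is strictly smaller than the one given by constant test functions. Nevertheless it cannot be improved.

\begin{theorem}\label{teo3}
Let $M^m$ and $W^n$ be closed connected manifolds with $m,n\geq3$ and positive Yamabe invariants. Then the constant in \eqref{ADH} is optimal, even among Yamabe metrics $g$ on $M$ and $h$ on $W$.
\end{theorem}

The mechanism behind these results is the following. A Yamabe metric may contain a tiny, almost scalar-flat region, which we call a bulb, joined to the rest of the manifold through thin necks. A function supported in the bulb pays the capacity of the necks instead of a scalar curvature term. In \eqref{Y} capacity is multiplied by $a_d$ and curvature is not, so bulbs become cheaper when the dimension increases from $m$ to $N$.

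The difficulty is that the Yamabe metric is not explicit on the bulb. To control it we borrow the strategy of \cite{CMR}: we write a nonnegative quantity built from the solution as a divergence, and we test the identity with cutoff functions. Then no asymptotic expansion near the necks is needed, and information on the values of the solution is enough. Since no Ricci bound is available here, we do not use the Bochner quantity of \cite{CMR}. Its place is taken by the classical first order identity of Lemma \ref{div_id}, and Lemma \ref{weak} is the counterpart of the weak energy estimate of that paper. The necks are those of Kobayashi \cite{Kob}; see \cite{Joy} for the shrinking of one summand. The use of many small necks in Theorem \ref{teo2} is inspired by the homogenization of perforated domains \cite{CM}.

\section{Preliminaries}

\subsection{Notations and a key divergence formula}\label{Not}

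Throughout this section $m\geq3$, and closed manifolds are connected. We write
$$
a:=a_m\,,\qquad p:=p_m\,,\qquad L_h:=-a\Delta_h+s_h\,,
$$
and $|\Omega|_g$ is the volume of a set $\Omega$ in the metric $g$. By density, compactly supported Lipschitz functions are admissible in all our infima. We use the following standard facts on a closed manifold $Z$ of dimension $m$.

\begin{itemize}
\item[(a)] Points have zero capacity. Given a finite set, there are smooth functions $0\leq\chi\leq1$ vanishing near it, for which $\int|\nabla\chi|^2$ and the volume of $\{\chi\neq1\}$ are arbitrarily small. Hence in \eqref{Y} one may use only functions vanishing near that set.
\item[(b)] If $h_j\to h$ uniformly and $s_{h_j}\to s_h$ in $L^{m/2}$, then $Y(Z,h_j)\to Y(Z,h)$. Indeed, the quadratic forms in \eqref{Y} differ by $o(1)\|u\|_{H^1}^2$. Every $h$ is the limit, in this sense, of metrics which are flat near a given point. It suffices to interpolate with the Euclidean metric in normal coordinates on shrinking balls, which keeps the curvature bounded (compare \cite{Kob}).
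\item[(c)] $Z$ carries a metric with negative Yamabe constant \cite{Aub}. By (b), applied along segments of metrics, every value in $(0,\sigma(Z))$ is a Yamabe constant. The values taken by metrics which are flat near a point are dense in this interval.
\end{itemize}

\begin{lemma}\label{div_id}
Let $w>0$ be a smooth function on an open subset of $(Z,h)$ and let $g=w^{\frac4{m-2}}h$. Then
\begin{equation}\label{identity}
a|\nabla\log w|^2+s_g\,w^{\frac4{m-2}}=s_h-a\dv\left(\nabla\log w\right),
\end{equation}
where all the operators are those of $h$.
\end{lemma}

\begin{proof}
Divide the equation $L_hw=s_gw^{p-1}$ by $w$, and use that $\Delta w/w=\dv(\nabla\log w)+|\nabla\log w|^2$.
\end{proof}

\subsection{Integral estimates}

In this subsection $(Z,h)$ is closed and has unit volume, and $\mu>0$ satisfies
$$
\int_Zs_h^+\,dV_h\leq\mu\,.
$$
Moreover $D\subset Z$ is open, $g=w^{\frac4{m-2}}h$ is a metric on $D$ with $s_g\geq0$, and $\chi\in C_c^\infty(D)$ satisfies $0\leq\chi\leq1$. Nothing is assumed on $w$ near $\partial D$. Unlabelled norms and gradients refer to $h$.

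\begin{lemma}\label{weak}
If $a\|\nabla\chi\|_2^2\leq\eta^2\mu$ for some $\eta>0$, then
$$
\sqrt a\,\big(\|\chi\nabla\log w\|_2+\|\nabla\chi\|_2\big)\leq(1+3\eta)\sqrt\mu\,.
$$
\end{lemma}

\begin{proof}
Let $I=\sqrt a\,\|\chi\nabla\log w\|_2$ and $J=\sqrt a\,\|\nabla\chi\|_2$. We multiply \eqref{identity} by $\chi^2$, integrate by parts and drop the term containing $s_g$. This gives $I^2\leq\mu+2IJ$, so that $I\leq\sqrt\mu+2J$. Since $J\leq\eta\sqrt\mu$, the claim follows.
\end{proof}

The next lemma produces a good test function as soon as $w$ is almost constant in measure.

\begin{lemma}\label{test}
For every $\delta>0$ there is $\eta=\eta(\delta,m)\in(0,1)$ with the following property. Assume that $a\|\nabla\chi\|_2^2\leq\eta^2\mu$ and that, for some $c>0$, the set
$$
\mathcal A:=\left\{\chi=1\,,\ |w/c-1|\leq\eta\right\}
$$
satisfies $|\mathcal A|_h\geq1-\eta$. Then there is a Lipschitz function $f\not\equiv0$ such that $\Omega:=\{f\neq0\}$ is contained in $\supp\chi$ and
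\begin{equation}\label{FK}
a\,|\Omega|_g^{2/m}\int|\nabla f|_g^2\,dV_g\leq(1+\delta)\,\mu\int f^2\,dV_g\,.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{FK} is invariant under scalings of $g$, so we may take $c=1$. Let $\Lambda:=\eta^{-1/(2p)}$, with $\eta$ so small that $\Lambda>1+\eta$, and define
$$
f:=\chi\left(\frac1w-\frac1\Lambda\right)_+.
$$
Recall that $dV_g=w^p\,dV_h$ and $|\nabla f|_g^2\,dV_g=w^2|\nabla f|^2\,dV_h$. Almost everywhere we have $w|\nabla f|\leq|\nabla\chi|+\chi|\nabla\log w|$. Hence Lemma \ref{weak} yields
$$
a\int|\nabla f|_g^2\,dV_g\leq(1+3\eta)^2\mu\,.
$$
Since $w<\Lambda$ on $\Omega$ and $|Z\setminus\mathcal A|_h\leq\eta$,
$$
|\Omega|_g\leq(1+\eta)^p+\eta\Lambda^p=(1+\eta)^p+\sqrt\eta\,.
$$
Integrating over $\mathcal A$ only, we also get
$$
\int f^2\,dV_g\geq(1-\eta)^{p+1}\left(\frac1{1+\eta}-\frac1\Lambda\right)^2.
$$
As $\eta\to0$, the three right-hand sides tend to $\mu$, $1$ and $1$, and \eqref{FK} follows.
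\end{proof}

\subsection{Two bounds on the product}

Let $g$ be a Yamabe metric of positive scalar curvature on $M^m$. The constants $S_\theta(g)$ and $S_\theta^*(g)$ do not change when $g$ is scaled, so we assume that $g$ has unit volume. Then $s_g=Y(M,g)$.

The exponent $p_N$ is subcritical on $\RR^n$. By scaling, there is $\kappa=\kappa(m,n)>0$ such that
\begin{equation}\label{kappa}
\inf_{\phi\in C_c^\infty(\RR^n)\setminus\{0\}}\frac{\|\nabla\phi\|_2^2+\lambda\|\phi\|_2^2}{\|\phi\|_{p_N}^2}=\kappa\,\lambda^{\frac mN}\qquad\text{for every }\lambda>0\,.
\end{equation}
In particular
\begin{equation}\label{sym}
S_\theta^*(g)=\kappa\,\big(\theta\,Y(M,g)\big)^{\frac mN}.
\end{equation}
We set $b:=Nm^{-m/N}n^{-n/N}$, so that
\begin{equation}\label{amgm}
\min_{t>0}\left(t^{\frac nN}A+t^{-\frac mN}B\right)=b\,A^{\frac mN}B^{\frac nN}\qquad\text{for }A,B>0\,.
\end{equation}

\begin{proposition}\label{lower}
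For every $\theta>0$,
$$
S_\theta(g)\geq\kappa\,\big(\min\{\theta,1/a\}\,Y(M,g)\big)^{\frac mN}.
$$
\end{proposition}

\begin{proof}
Let $u\in C_c^\infty(M\times\RR^n)\setminus\{0\}$. For $z\in M$ put
$$
F(z):=\|u(z,\cdot)\|_{L^2(\RR^n)}\,,\qquad E(z):=\int_{\RR^n}|\nabla_xu(z,x)|^2\,dx\,.
$$
Optimizing in $\lambda$ in \eqref{kappa} by means of \eqref{amgm}, we obtain for every $z$
$$
\int_{\RR^n}|u(z,x)|^{p_N}\,dx\leq(b/\kappa)^{\frac N{N-2}}\,E(z)^{\frac n{N-2}}\,F(z)^{\frac{2m}{N-2}}\,.
$$
We integrate over $M$ and use H\"older's inequality with exponents $\frac{N-2}n$ and $\frac{N-2}{m-2}$. The result is
\begin{equation}\label{mixed}
\kappa\,\|u\|_{p_N}^2\leq b\left(\int_ME\right)^{\frac nN}\|F\|_{p}^{\frac{2m}N}\,.
\end{equation}
The function $F$ is Lipschitz and $|\nabla F|^2\leq\int_{\RR^n}|\nabla_Mu|^2\,dx$. Hence, with $\theta':=\min\{\theta,1/a\}$,
$$
\int_{M\times\RR^n}\left(|\nabla_Mu|^2+\theta s_gu^2\right)\geq\theta'\int_M\left(a|\nabla F|^2+s_gF^2\right)\geq\theta'\,Y(M,g)\,\|F\|_p^2\,.
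$$
We add $\int_ME$ to both sides. By \eqref{amgm} and \eqref{mixed},
\begin{align*}
\int_{M\times\RR^n}\left(|\nabla u|^2+\theta s_gu^2\right)&\geq b\,\big(\theta'\,Y(M,g)\|F\|_p^2\big)^{\frac mN}\left(\int_ME\right)^{\frac nN}\\
&\geq\kappa\,\big(\theta'\,Y(M,g)\big)^{\frac mN}\|u\|_{p_N}^2\,.\qedhere
\end{align*}
\end{proof}

\begin{definition}\label{bulb}
A unit volume Yamabe metric $g$ of positive scalar curvature on $M$ has a \emph{$\delta$-bulb} if there is a Lipschitz function $f\not\equiv0$ such that, with $\Omega=\{f\neq0\}$,
$$
|\Omega|_g^{2/m}\leq\delta\qquad\text{and}\qquad a\,|\Omega|_g^{2/m}\int_M|\nabla f|^2\leq(1+\delta)\,Y(M,g)\int_Mf^2\,.
$$
\end{definition}

In other words, the Faber-Krahn inequality implied by the Yamabe inequality is almost saturated on a set of small volume.

\begin{proposition}\label{upper}
If $g$ has a $\delta$-bulb, then for every $n\geq1$ and $\theta>0$
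$$
S_\theta(g)\leq\kappa\left(\Big(\frac{1+\delta}a+\theta\delta\Big)Y(M,g)\right)^{\frac mN}.
$$
In particular, \eqref{fail} holds with $3\delta$ in place of $\delta$.
\end{proposition}

\begin{proof}
Let $\lambda:=\int_M(|\nabla f|^2+\theta s_gf^2)\big/\int_Mf^2$. By Definition \ref{bulb},
\begin{equation}\label{eigen}
\lambda\,|\Omega|_g^{2/m}\leq\Big(\frac{1+\delta}a+\theta\delta\Big)Y(M,g)\,.
\end{equation}
H\"older's inequality gives $\|f\|_2^2\leq|\Omega|_g^{2/N}\|f\|_{p_N}^2$. Testing with $u(z,x)=f(z)\phi(x)$ and using \eqref{kappa}, we get
$$
S_\theta(g)\leq\kappa\,\lambda^{\frac mN}|\Omega|_g^{2/N}=\kappa\,\big(\lambda\,|\Omega|_g^{2/m}\big)^{\frac mN},
$$
and the first claim follows. For $\theta=1/a_N$ we have $\theta\leq\frac14\leq\frac2a$, so the right-hand side of \eqref{eigen} is at most $(1+3\delta)Y(M,g)/a$. We conclude by \eqref{sym}.
\end{proof}

\subsection{Thin necks}\label{necks}

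Let $(Z_1,h_1)$ and $(Z_2,h_2)$ be closed $m$-manifolds. For $i=1,\dots,L$, let $\xi_i$ be a conformal chart of $Z_1$ and $\zeta_i$ a conformal chart of $Z_2$, each mapping onto the Euclidean ball of radius $2$. We assume that the domains are pairwise disjoint. Given $\eps=(\eps_1,\dots,\eps_L)\in(0,1)^L$, we remove the balls $\{|\xi_i|\leq\eps_i\}$ and $\{|\zeta_i|\leq\eps_i\}$, and we identify
\begin{equation}\label{glue}
\xi_i=\eps_i\frac{\zeta_i}{|\zeta_i|^2}\qquad\text{for }\eps_i<|\zeta_i|<1\,.
\end{equation}
These maps are conformal, so the resulting closed manifold $W_\eps$ inherits a conformal class. If $L=1$, then $W_\eps$ is a connected sum $Z_1\#Z_2$. If $Z_1$ and $Z_2$ are orientable and the charts are suitably oriented, then $W_\eps$ is diffeomorphic to $Z_1\#Z_2\#(L-1)(\Sp^1\times\Sp^{m-1})$.

Let $g_\eps$ be any unit volume Yamabe metric in this conformal class. The first assertion below goes back to \cite{Kob}. We give the proof because it also yields the second.

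\begin{lemma}\label{neck}
Assume that $0<Y_1:=Y(Z_1,h_1)<Y_2:=Y(Z_2,h_2)$. Then, as $\eps\to0$,
$$
Y(W_\eps,g_\eps)\to Y_1\qquad\text{and}\qquad|K|_{g_\eps}\to0
$$
for every compact set $K\subset Z_2$ which avoids the centres of the charts $\zeta_i$.
\end{lemma}

\begin{proof}
Let $s_\eps=Y(W_\eps,g_\eps)$ be the scalar curvature of $g_\eps$. Test functions on $Z_1$ which vanish near the centres of the charts are admissible on $W_\eps$ for small $\eps$. By (a) we get $\limsup s_\eps\leq Y_1$.

Define a Lipschitz function $\vartheta$ on $W_\eps$ by
$$
\vartheta:=\frac\pi2\left(1-\frac{\log|\zeta_i|}{\log\eps_i}\right)\qquad\text{on the neck }\{\eps_i<|\zeta_i|<1\}\,,
$$
with $\vartheta=0$ on the rest of $Z_1$ and $\vartheta=\pi/2$ on the rest of $Z_2$. The integral of $|\nabla\vartheta|^m$ is conformally invariant, and it equals $C\sum_i|\log\eps_i|^{1-m}$. Since $g_\eps$ has unit volume, H\"older's inequality gives $\int|\nabla\vartheta|^2\,dV_{g_\eps}\to0$.

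Let $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$, and compute all norms with $g_\eps$. The function $\chi_j$ lives on the part of $W_\eps$ which is conformal to an open subset of $Z_j$. By conformal invariance,
\begin{align*}
s_\eps+a\int|\nabla\vartheta|^2&=\sum_{j=1}^2\int\left(a|\nabla\chi_j|^2+s_\eps\chi_j^2\right)\\
&\geq Y_1\|\chi_1\|_p^2+Y_2\|\chi_2\|_p^2\geq Y_1+(Y_2-Y_1)\|\chi_2\|_p^2\,.
\end{align*}
In the last step we used $\|\chi_1\|_p^2+\|\chi_2\|_p^2\geq\|\chi_1^2+\chi_2^2\|_{p/2}=1$. It follows that $s_\eps\to Y_1$ and $\|\chi_2\|_p\to0$. Since $\chi_2\to1$ uniformly on $K$, we obtain $|K|_{g_\eps}\to0$.
\end{proof}

\subsection{Two model manifolds}

The first model is an almost scalar-flat sphere. It will be the bulb in Theorem \ref{teo1}.

\begin{lemma}\label{model1}
There is $C_0=C_0(m)$ with the following property. For all $\delta,\mu_0>0$ there is a unit volume metric $h$ on $\Sp^m$, flat near a point, such that
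$$
0<\int s_h^+\,dV_h\leq\min\left\{\mu_0\,,\ (1+\delta)Y(\Sp^m,h)\right\}
$$
and $\|\psi\|_2^2\leq C_0\|\nabla\psi\|_2^2$ for every $\psi$ with mean value zero.
\end{lemma}

\begin{proof}
Let $k_t$, $0\leq t\leq1$, be the segment from a metric with negative Yamabe constant to the round metric. Let $\lambda_t$ be the first eigenvalue of $L_{k_t}$, and let $\phi_t>0$ be the eigenfunction with $\|\phi_t\|_p=1$. The eigenvalue is simple, so $\lambda_t$ and $\phi_t$ depend smoothly on $t$. Let $t_0\in(0,1)$ be the last zero of $\lambda_t$.

For $t>t_0$, the metric $h_t:=\phi_t^{4/(m-2)}k_t$ has unit volume and scalar curvature $s_t=\lambda_t\phi_t^{-4/(m-2)}>0$. Set $\mu_t:=\int s_t\,dV_{h_t}$. Then $\mu_t\to0$ as $t\to t_0$, and $s_t\leq C\mu_t$. The metrics $h_t$ form a compact family. Hence $\|u-\bar u\|_p\leq C\|\nabla u\|_2$ uniformly in $t$, where $\bar u$ is the mean value of $u$. It follows that
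$$
\sqrt{\mu_t}\,\|u\|_p\leq\left(\int s_t\bar u^2\right)^{\frac12}+C\sqrt{\mu_t}\,\|\nabla u\|_2\leq\left(\int s_tu^2\right)^{\frac12}+C\sqrt{\mu_t}\,\|\nabla u\|_2\,.
$$
By the Cauchy-Schwarz inequality,
$$
\mu_t\|u\|_p^2\leq(1+C\mu_t)\int\left(a|\nabla u|^2+s_tu^2\right),
$$
that is, $\mu_t\leq(1+C\mu_t)Y(\Sp^m,h_t)$. For $t$ close to $t_0$ we thus have
$$
0<\mu_t<\min\left\{\mu_0\,,\ (1+\delta)Y(\Sp^m,h_t)\right\}.
$$
We now flatten $h_t$ near a point as in (b) and normalize the volume. These strict inequalities persist, and the Poincar\'e constant at most doubles.
\end{proof}

The second model allows us to prescribe the conformal factor on the bulb. If $Y(Z,h)>0$, we denote by $G_z>0$ the Green function of $L_h$ with pole $z\in Z$.

\begin{lemma}\label{model2}
Let $(Z,h)$ be closed, orientable and locally conformally flat, with $0<Y(Z,h)<Y(\Sp^m)$. Let $z_1,\dots,z_L\in Z$ be distinct points, let $\tau_i>0$, and set
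$$
G^*:=\sum_{i=1}^L\tau_iG_{z_i}\,.
$$
Let $K\subset Z\setminus\{z_1,\dots,z_L\}$ be compact and let $\eta>0$. Then there are a locally conformally flat manifold $(X,k)$ diffeomorphic to $Z\#(L-1)(\Sp^1\times\Sp^{m-1})$, a point $o\in X$, and a conformal embedding of a neighbourhood of $K$ into $X\setminus\{o\}$, such that:
\begin{itemize}
\item[(i)] $|Y(X,k)-Y(Z,h)|<\eta$;
\item[(ii)] every scalar-flat metric conformal to $k$ on $X\setminus\{o\}$ has the form $G^{\frac4{m-2}}h$ near $K$, where $|G/c-G^*|<\eta$ on $K$ for some $c>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose conformal charts $\xi_i$ of $Z$ centred at $z_i$, and write $h=\varphi_i^{4/(m-2)}|d\xi_i|^2$ there. If $L_hG=0$, then $\varphi_iG$ is harmonic in the variable $\xi_i$. In particular, the mean of $\varphi_iG^*$ over $\{|\xi_i|=r\}$ equals $c_ir^{2-m}$ plus a constant, with $c_i>0$.

Write $\Sp^m=\RR^m\cup\{o\}$. Choose points $q_1,\dots,q_L\in\RR^m$ at mutual distance greater than $4$, and let $\zeta_i=x-q_i$. For small $t>0$ we glue $Z_1=Z$ to $Z_2=\Sp^m$ as in Subsection \ref{necks}, with
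$$
\eps_i^{\frac{m-2}2}=t\,c_i\,.
$$
By Lemma \ref{neck}, the resulting manifold $X_t$ satisfies (i) for small $t$.

To prove (ii), take any sequence $t\to0$ and any scalar-flat metrics in the conformal class of $X_t\setminus\{o\}$. It suffices to show that, along a subsequence and up to constant factors, the corresponding functions $G$ converge to $G^*$ uniformly on $K$.

On the Euclidean side the metric is $H^{4/(m-2)}|dx|^2$, with $H$ positive and harmonic. On $Z$ it is $G^{4/(m-2)}h$, with $G>0$ and $L_hG=0$. By \eqref{glue}, on the $i$-th neck
$$
\varphi_iG(\xi_i)=t\,c_i\,|\xi_i|^{2-m}\,H\Big(q_i+\eps_i\frac{\xi_i}{|\xi_i|^2}\Big).
$$
For $\eps_i<r<1$, the mean of $H$ over $\{|\zeta_i|=r\}$ has the form $A_i+B_ir^{2-m}$. Therefore the mean of $\varphi_iG$ over $\{|\xi_i|=r\}$ is
\begin{equation}\label{means}
t\,c_iA_i\,r^{2-m}+\frac{B_i}{t\,c_i}\,.
\end{equation}

Fix $x_0\in\RR^m$ and $z_0\in Z$ outside the charts. Normalize the metric so that $H(x_0)=1$, and let $\gamma:=G(z_0)$. By the Harnack inequality, along a subsequence $H\to H_0$ and $G/\gamma\to G_0$ locally uniformly away from the points $q_i$ and $z_i$. The limits are positive solutions of the same equations. Spherical means converge as well, so the four sequences
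$$
A_i\,,\qquad B_i\,,\qquad\frac{tA_i}\gamma\,,\qquad\frac{B_i}{t\gamma}
$$
have finite limits. By B\^ocher's theorem and the invertibility of $L_h$, we have $G_0=\sum_i\tau_i'G_{z_i}$, where the $\tau_i'$ are nonnegative and not all zero. Comparing with \eqref{means}, we find
\begin{equation}\label{weights}
\frac{tA_i}\gamma\to\frac{\tau_i'}{\tau_i}\qquad\text{for }i=1,\dots,L\,.
\end{equation}
One of these limits is positive, so $\gamma=O(t)$. Consequently $B_i=O(t^2)$ for every $i$. By B\^ocher's theorem again, the singularities of $H_0$ are removable, and Liouville's theorem gives $H_0\equiv1$. Thus $A_i\to1$ for every $i$, and \eqref{weights} shows that $\tau_i'/\tau_i$ does not depend on $i$. Hence $G_0$ is a positive multiple of $G^*$.
\end{proof}

\section{Proofs of the results}

By Proposition \ref{upper}, the main task is to construct Yamabe metrics with a $\delta$-bulb for arbitrarily small $\delta$. Throughout this section $\eta=\eta(\delta,m)$ is the constant of Lemma \ref{test}.

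\subsection{Proof of Theorem \ref{teo1}}\label{proof1}

Part (i) follows from Proposition \ref{lower} and \eqref{sym} with $\theta=1/a_N$, because $1/a_N>1/a_m$.

We turn to part (ii). Let $h$ be the metric on $\Sp^m$ given by Lemma \ref{model1}, with
$$
\mu_0:=\min\left\{\frac{\eta^3}{32\,C_0}\,,\ \frac{\sigma(M)}2\right\},
$$
and set $\mu:=\int s_h^+\,dV_h$. Constant test functions show that $Y(\Sp^m,h)\leq\mu$, so $0<Y(\Sp^m,h)<\sigma(M)$. By (c), there is a metric $g_0$ on $M$, flat near a point, with
$$
\frac{Y(\Sp^m,h)}{1+\delta}<Y(M,g_0)<Y(\Sp^m,h)\,.
$$
We glue $Z_1=(M,g_0)$ to $Z_2=(\Sp^m,h)$ through a single neck, placed at the two flat points. The manifold $W_\eps=M\#\Sp^m$ is diffeomorphic to $M$. Let $g_\eps$ be a unit volume Yamabe metric in its conformal class.

By (a), we can fix a function $0\leq\chi\leq1$ on $\Sp^m$, vanishing near the gluing point, with
$$
a\|\nabla\chi\|_2^2\leq\eta^2\mu\qquad\text{and}\qquad|\{\chi\neq1\}|_h\leq\frac\eta2\,.
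$$
By Lemma \ref{neck}, for $\eps$ small enough $g_\eps$ has positive scalar curvature and
\begin{equation}\label{small}
\mu\leq(1+\delta)^3\,Y(W_\eps,g_\eps)\,,\qquad|\supp\chi|_{g_\eps}^{2/m}\leq\delta\,.
\end{equation}
Fix such an $\eps$, and write $g_\eps=w^{4/(m-2)}h$ on a neighbourhood of $\supp\chi$.

We claim that $w$ is almost constant in measure. Let $T(t):=\max\{-1,\min\{t,1\}\}$, and for $c>0$ define
$$
\psi:=\chi\,T\big(\log(w/c)\big)\,,
$$
extended by zero to $\Sp^m$. The mean value of $\psi$ is continuous in $c$, positive for small $c$ and negative for large $c$. We choose $c$ so that it vanishes. Since $|\nabla\psi|\leq\chi|\nabla\log w|+|\nabla\chi|$, Lemma \ref{weak} gives $a\|\nabla\psi\|_2^2\leq16\mu$. As $a\geq4$, the Poincar\'e inequality yields $\|\psi\|_2^2\leq4C_0\mu$. Hence
$$
\Big|\Big\{\chi=1\,,\ |\log(w/c)|>\frac\eta2\Big\}\Big|_h\leq\frac{16\,C_0\,\mu}{\eta^2}\leq\frac\eta2\,.
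$$
If $|\log(w/c)|\leq\eta/2$, then $|w/c-1|\leq\eta$. Thus the set $\mathcal A$ of Lemma \ref{test} satisfies $|\mathcal A|_h\geq1-\eta$, which is our claim.

Lemma \ref{test} now provides a function $f$ supported in $\supp\chi$ and satisfying \eqref{FK}. Together with \eqref{small}, this shows that $g_\eps$ has a $\delta'$-bulb, where $1+\delta'=(1+\delta)^4$. Since $\delta$ is arbitrary, $M$ carries Yamabe metrics with a $\delta$-bulb for every $\delta>0$. Part (ii) follows from Proposition \ref{upper}. \qed

\subsection{Proof of Theorem \ref{teo2}}

The Yamabe constant of the product metric on $\Sp^1\times\Sp^{m-1}$ depends continuously on the length of the circle. It tends to $0$ as the length tends to $0$, as constant test functions show. It tends to $Y(\Sp^m)$ as the length tends to infinity, by \cite{Kob,Sch}. Since $0<\mu<\sigma(M)\leq Y(\Sp^m)$, the manifold $Z:=\Sp^1\times\Sp^{m-1}$ carries a locally conformally flat Yamabe metric $h$ with unit volume and $s_h=Y(Z,h)=\mu$.

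From $L_h1=\mu$ we get $1=\mu\int_ZG_z\,dV_h(z)$. The map $z\mapsto G_z$ is continuous with values in $L^1(Z)$, so the Riemann sums of this integral converge to $1$ in $L^1(Z)$. Therefore there are distinct points $z_1,\dots,z_L$ and weights $\tau_i>0$ such that $G^*=\sum_i\tau_iG_{z_i}$ satisfies
$$
\Big|\Big\{|G^*-1|>\frac\eta2\Big\}\Big|_h\leq\frac\eta2\,.
$$
By (a), we can fix $0\leq\chi\leq1$ vanishing near the points $z_i$, with
$$
a\|\nabla\chi\|_2^2\leq\eta^2\mu\qquad\text{and}\qquad|\{\chi\neq1\}|_h\leq\frac\eta2\,.
$$
Let $K:=\supp\chi$, and let $(X,k)$ and $o$ be given by Lemma \ref{model2}, applied with a parameter $\eta'\leq\eta/4$. The manifold $X$ is a connected sum of $L$ copies of $\Sp^1\times\Sp^{m-1}$. If $\eta'$ is small enough, then by (c) there is a metric $g_0$ on $M$, flat near a point, with
$$
\max\left\{\mu-\delta\,,\ \frac\mu{1+\delta}\right\}<Y(M,g_0)<\min\left\{\mu\,,\ Y(X,k)\right\}.
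$$
If $M=\Sp^1\times\Sp^{m-1}$, we take instead a product metric $g_0$ with these bounds. In that case all the metrics below are locally conformally flat.

We glue $Z_1=(M,g_0)$ to $Z_2=(X,k)$ through a single neck at $o$. The result is $M'$, with unit volume Yamabe metrics $g_\eps$. By Lemma \ref{neck}, their scalar curvatures $s_\eps=Y(M',g_\eps)$ converge to $Y(M,g_0)$.

On each compact subset of $X\setminus\{o\}$, for small $\eps$ we can write $g_\eps=u_\eps^{4/(m-2)}k$, where
$$
L_ku_\eps=s_\eps u_\eps^{p-1}\,.
$$
By Lemma \ref{neck}, $u_\eps\to0$ in $L^p_{\mathrm{loc}}(X\setminus\{o\})$. The standard small energy estimate for this equation (Moser iteration, as in \cite[Section 4]{LP}) then gives $u_\eps\to0$ locally uniformly. We may therefore regard the equation as a linear one, with a potential $s_\eps u_\eps^{p-2}$ that tends to zero locally uniformly. Divide $u_\eps$ by its value at a fixed point. By the Harnack inequality and elliptic estimates, a subsequence converges locally uniformly to a positive solution of $L_ku=0$ on $X\setminus\{o\}$. This limit defines a scalar-flat metric conformal to $k$.

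Now write $g_\eps=w^{4/(m-2)}h$ near $K$. By Lemma \ref{model2}(ii), for small $\eps$ in the subsequence there is $c>0$ such that $|w/c-G^*|\leq\eta/2$ on $K$. By the choice of $G^*$ and $\chi$, the hypotheses of Lemma \ref{test} are satisfied. For small $\eps$ we also have
$$
\mu\leq(1+\delta)\,Y(M',g_\eps)\,,\qquad|Y(M',g_\eps)-\mu|<\delta\,,\qquad|K|_{g_\eps}^{2/m}\leq\delta\,.
$$
Hence $g_\eps$ has a $\delta'$-bulb, where $1+\delta'=(1+\delta)^2$. Since $\delta$ is arbitrary, Proposition \ref{upper} completes the proof. \qed

\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}}

Let $g$ be given by Theorem \ref{teo1}(ii), with $\delta$ so small that $(1+\delta)a_{m+1}<a_m$. Then $Y(M\times\RR^n,g)<Y_{\RR^n}(M\times\RR^n,g)$ for every $n\geq1$. By \eqref{limits},
$$
Y(M\times W,g+rh)<Y_W(M\times W,g+rh)
$$
for all large $r$. This proves Corollary \ref{cor1}.

For Corollary \ref{cor2}, Proposition \ref{lower} and \eqref{sym} give
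$$
\min\left\{1,(a_m\theta)^{-\frac mN}\right\}\leq\frac{S_\theta(g)}{S_\theta^*(g)}\leq1\,.
$$
If $g$ has a $\delta$-bulb, Proposition \ref{upper} bounds the same ratio from above by $\big(\frac{1+\delta}{a_m\theta}+\delta\big)^{m/N}$. Such metrics exist on $M$ for every $\delta>0$ by Subsection \ref{proof1}, and we let $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{teo3}}

By Subsection \ref{proof1}, there are unit volume Yamabe metrics $g$ on $M$ and $h$ on $W$ which have a $\delta$-bulb. Let $f_1,\Omega_1$ and $f_2,\Omega_2$ be the corresponding functions and sets, and define
$$
\lambda_1:=\frac{\int_M\left(a_N|\nabla f_1|^2+s_gf_1^2\right)}{\int_Mf_1^2}\,,\qquad\lambda_2:=\frac{\int_W\left(a_N|\nabla f_2|^2+s_hf_2^2\right)}{\int_Wf_2^2}\,.
$$
By \eqref{eigen} with $\theta=1/a_N$,
$$
\lambda_1|\Omega_1|_g^{2/m}\leq(1+3\delta)\frac{a_N}{a_m}Y(M,g)\,,\qquad\lambda_2|\Omega_2|_h^{2/n}\leq(1+3\delta)\frac{a_N}{a_n}Y(W,h)\,.
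$$
For $t>0$ we test the Yamabe quotient of $g+t^2h$ with $f_1f_2$. H\"older's inequality on $\Omega_1\times\Omega_2$ gives
$$
Y(M\times W,g+t^2h)\leq\left(\lambda_1+t^{-2}\lambda_2\right)\big(t^n\,|\Omega_1|_g\,|\Omega_2|_h\big)^{\frac2N}.
$$
By \eqref{amgm}, for the best choice of $t$ the right-hand side equals
$$
b\,\big(\lambda_1|\Omega_1|_g^{2/m}\big)^{\frac mN}\big(\lambda_2|\Omega_2|_h^{2/n}\big)^{\frac nN}\leq(1+3\delta)\frac{Na_N}{(ma_m)^{m/N}(na_n)^{n/N}}\,Y(M,g)^{\frac mN}\,Y(W,h)^{\frac nN}.
$$
The metric $t^2h$ is again a Yamabe metric, with the same Yamabe constant as $h$. Since $\delta$ is arbitrary, the constant in \eqref{ADH} is optimal. \qed

\end{document}
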